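\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Doubling measures and Riesz transforms]{Doubling measures, Riesz transforms of arbitrary codimension, and the Wolff energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


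\begin{abstract}
We prove lower estimates for the $s$-dimensional Riesz transform in $\R^d$, for all $0<s<d-1$, with no upper or lower bound on the $s$-dimensional density. If $\mu$ is doubling and its support has lower dimension larger than $s+1$, then the density of $\mu$ on any ball is bounded by the mean oscillation of its Riesz transform on that ball. We deduce that the Wolff energy estimate conjectured by Mateu, Prat and Verdera and the maximum principle for the Riesz transform hold for these measures. The same is true for self-similar measures with strong separation and arbitrary weights whose support spans more than $s+1$ dimensions. We do not settle the conjectures for general measures.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

The subject of this paper is the problem of recovering the size of a measure from the values that its Riesz transform takes on its own support.

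Let $0<s<d$ and let $\mu$ be a finite positive Borel measure on $\R^d$. With $K(x)=x/|x|^{s+1}$, the truncated and the maximal $s$-dimensional Riesz transforms of $\mu$ are
$$R_\ve\mu(x)=\int_{|x-y|>\ve}K(x-y)\,d\mu(y),\qquad R_*\mu(x)=\sup_{\ve>0}|R_\ve\mu(x)|.$$
The density of a ball $B$ with radius $r(B)$ and the Wolff potential of $\mu$ are
$$\theta(B)=\frac{\mu(B)}{r(B)^s},\qquad W_\mu(x)=\int_0^\infty\theta(B(x,r))^2\,\frac{dr}r.$$
The integral $\int W_\mu\,d\mu$ is called the Wolff energy of $\mu$.

Suppose first that $s$ is an integer and that $\mu$ is AD regular, so that $\theta(B)\approx1$ for the balls centered on the support with radius at most its diameter. Tolsa \cite{To1} bounded $\|R_*\mu\|_{L^2(\mu)}$ from above in terms of his coefficients $\alpha$. He also obtained a converse estimate for the sum of the squared norms of the dyadic pieces of the Riesz transform. Lower estimates for the transform itself are harder, since different scales might cancel. This is the difficulty in the problem of David and Semmes \cite{DS}, which was solved for $s=1$ in \cite{MMV} and for $s=d-1$ in \cite{NToV}. A solution in the remaining codimensions is given in the recent preprint \cite{OA}.

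For measures which are not AD regular there are three related conjectures.
\begin{itemize}
\item[(1)] For non-integer $s$, the quantity $\sup_\ve\|R_\ve\mu\|_{L^2(\mu)}^2$ should be comparable to the Wolff energy. This is the conjecture of Mateu, Prat and Verdera, who proved it for $s<1$ in \cite{MPV}. For $d-1<s<d$ see \cite{JNRT}, and for the counterpart when $s=d-1$ see \cite{DT}.
\item[(2)] $R_*\mu$ should be infinite almost everywhere on the set where the upper $s$-dimensional density is positive and finite, apart from an $s$-rectifiable part when $s$ is an integer. See \cite{ENV2} for $d-1<s<d$.
\item[(3)] The supremum of the Riesz transform on $\R^d$ should be bounded by a constant times its supremum on $\supp\mu$. This maximum principle is a main tool when $s\geq d-1$. Eiderman and Nazarov \cite{EN} proved it for $s<1$ and for radial measures.
\end{itemize}
In the range $1<s<d-1$, the published results on (1) and (2) that we know of ask that the mass be evenly distributed over the support. Vihtil\"a \cite{Vi} assumes that the lower density is positive, and \cite{To2} and \cite{EV} deal with Cantor sets in which all the cubes of a generation have the same mass. Arbitrary weights on Cantor sets are allowed in \cite{RT}, but only for $s>d-1$.

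Here we prove the three statements, in every dimension and codimension, for a class of measures whose densities may oscillate without bound. We say that $\mu$, with support $E$, is doubling if
\begin{equation}\label{eqD}
\mu(B(x,2r))\leq C_0\,\mu(B(x,r))\qquad\mbox{for all $x\in E$, $r>0$.}
\end{equation}
The lower dimension of $E$ (see \cite{Fr}) is the supremum of the exponents $t$ with the following property: for some $c>0$, every set $E\cap B(x,r)$ with $x\in E$ contains at least $c\,(r/\rho)^t$ points at mutual distances $\geq\rho$, whenever $0<\rho\leq r\leq\diam E$. We always assume that $E$ is compact and has more than one point.

\begin{theorem}\label{teo1}
Let $0<s<d-1$, and let $\mu$ be a doubling measure on $\R^d$ whose support $E$ has lower dimension larger than $s+1$. There are constants $C,c>0$ such that the following holds.
\begin{itemize}
\item[(a)] If $B$ is a ball centered on $E$ with $r(B)\leq\diam E$, and $0<\ve\leq c\,r(B)$, then
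$$\theta(B)\leq C\inf_{v\in\R^d}\frac1{\mu(B)}\int_B|R_\ve\mu-v|\,d\mu.$$
\item[(b)] We have
$$c\int W_\mu\,d\mu\leq\liminf_{\ve\to0}\|R_\ve\mu\|_{L^2(\mu)}^2\leq\sup_{\ve>0}\|R_\ve\mu\|_{L^2(\mu)}^2\leq C\int W_\mu\,d\mu.$$
\item[(c)] We have
$$\sup_{x\in\R^d}R_*\mu(x)\leq C\liminf_{\ve\to0}\|R_\ve\mu\|_{L^\infty(\mu)}.$$
\item[(d)] For $\mu$-a.e.\ $x$, $R_*\mu(x)<\infty$ if and only if $W_\mu(x)<\infty$. In particular, $R_*\mu=\infty$ at $\mu$-a.e.\ point of positive upper $s$-dimensional density.
\end{itemize}
The constants depend only on $s$, $d$, $C_0$, and the parameters in the lower dimension condition.
\end{theorem}

Notice that $s$ may be an integer, and that (a) has no error term coming from the mass outside $B$. Notice also that the dimension hypothesis concerns the closed support, while the measure may be concentrated on a much smaller set. For example, the theorem applies to every doubling measure whose support is a cube. The product of $d$ copies of the triadic Bernoulli measure with weights $(p,1-2p,p)$ is of this type, and its dimension takes every value in $(0,d]$ as $p$ varies. When the dimension is $s$, the lower density is zero and the upper density is infinite almost everywhere.

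Theorem \ref{teo1} is a special case of a result which also allows thin supports. Throughout the paper we set
$$m=\lfloor s\rfloor+1,$$
so that $m+1$ is the least integer larger than $s+1$. We say that $E$ is uniformly non-flat if there is $0<\delta<1$ such that, for all $x\in E$, $0<r\leq\diam E$, and all affine $m$-planes $L$,
\begin{equation}\label{eqN}
\max_{y\in E\cap B(x,r)}\dist(y,L)\geq\delta\,r.
\end{equation}

\begin{theorem}\label{teo2}
Let $0<s<d-1$, and let $\mu$ satisfy \eqref{eqD} and \eqref{eqN}. There is $a=a(s,d,C_0,\delta)>0$ with the following property. Suppose that for some $t>s+1-a$ and some $C_1$,
\begin{equation}\label{eqF}
\inf_{y\in E\cap B(x,r)}\mu(B(y,\rho))<C_1\Bigl(\frac\rho r\Bigr)^t\mu(B(x,r))
\end{equation}
for all $x\in E$ and $0<\rho\leq r\leq\diam E$. Then {\rm(a)--(d)} hold, with constants depending only on $s,d,C_0,\delta,t,C_1$.
\end{theorem}

The condition \eqref{eqF} asks for just one light spot in each ball, and these spots need not be typical for $\mu$. Under exact self-similarity it can be dropped.

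\begin{theorem}\label{teo3}
Let $\mu=\sum_j p_j\,(S_j)_\#\mu$ be a self-similar probability measure, where the $S_j$ are contracting similarities with ratios $r_j$, the weights $p_j$ are positive, and the sets $S_j(E)$ are pairwise disjoint. If the affine hull of $E$ has dimension larger than $s+1$, then {\rm(a)--(d)} hold, with constants depending on $s$ and $\mu$.
\end{theorem}

Thus, for these measures, $\sup_\ve\|R_\ve\mu\|_{L^2(\mu)}$ is finite exactly when $\sum_jp_j^3r_j^{-2s}<1$. Moreover, $R_*\mu$ is finite a.e.\ if $\sum_jp_j\log(p_j/r_j^s)<0$, and infinite a.e.\ otherwise.

These theorems fall short of the conjectures (1)--(3). Our constants degenerate with $C_0$ and $\delta$, and we do not know how to treat flat parts, non-doubling measures, or even all the measures satisfying \eqref{eqD} and \eqref{eqN}.

Let us describe the argument. The divergence of $K$ along any plane of dimension larger than $s+1$ is strictly positive. So the mass far from a non-flat ball pulls that ball apart, and the contributions of different far scales cannot cancel. The sign of the divergence was used by Jaye and Nazarov \cite{JN} to show that reflectionless measures have nowhere dense support, and by Lacey and Wick \cite{LW}, together with a non-flatness condition, in the two weight problem. Without a bound on the density, however, this effect could be compensated by interactions at very short range. The main step, in Section \ref{secstress}, excludes this possibility. If the short range interactions dominated, they would converge after rescaling to a matrix valued measure of large rank whose divergence is a measure. Such an object is spread out, by a principle found in \cite{AS} and \cite{ADHR}, and we show that this is incompatible with an extremal choice of the ball.

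In Section \ref{secfar} we deduce that the density cannot decay fast where the Riesz transform is almost constant, which contradicts \eqref{eqF}. For Theorem \ref{teo3} this last step is replaced, in Section \ref{secss}, by unique continuation. Real analyticity was used for singular integrals on self-similar sets, with respect to Hausdorff measure, in \cite{CU}. The theorems are derived in Section \ref{secfin}.

\section{Preliminaries}\label{secprelim}

We write $A\lesssim B$ if $A\leq CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. Unless we indicate otherwise, $C$ depends only on $s,d,C_0,\delta$. Balls are closed, $x_B$ is the center of $B$, and $AB$ is the concentric ball with radius $A\,r(B)$.

From now on $0<s<d-1$, and $\mu$ satisfies \eqref{eqD} and \eqref{eqN}. We normalize $\diam E=1$. For $j\geq0$, let $\BB_j$ be the family of balls with radius $2^{-j}$ centered at the points of a maximal $2^{-j}$-separated subset of $E$, and let $\BB=\bigcup_{j\geq0}\BB_j$. The balls of $\BB_j$ cover $E$, and their dilates by any fixed factor have bounded overlap.

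For any ball $B$ we set
$$P(B)=\sum_{k\geq0}2^{-k}\,\theta(2^kB).$$
We will use two standard estimates. If $|x-x'|\leq Ar$, then
\begin{equation}\label{eqstand}
|R_r\mu(x)-R_r\mu(x')|\leq C(A)\,P(B(x',r)).
\end{equation}
If $B,B'$ are centered on $E$, $B'$ meets $8B$, and $r(B')=2^{-J}r(B)$ with $J\geq0$, then
\begin{equation}\label{eqPP}
P(B')\leq C(J)\,\theta(B)+C\,2^{-J}P(B).
\end{equation}

We need truncations which vary from point to point. A \emph{truncation function} is a function $\Phi:\R^d\to\R$ with $\inf\Phi>0$ and $\Lip(\Phi)\leq1/10$. Let $\chi_\Phi(x,y)$ be the characteristic function of the set $\{|x-y|>\Phi(x)+\Phi(y)\}$. Then
\begin{equation}\label{eqact}
\chi_\Phi(x,y)=0\ \mbox{ if $|x-y|\leq\Phi(x)$},\qquad\chi_\Phi(x,y)=1\ \mbox{ if $|x-y|>3\Phi(x)$}.
\end{equation}
We define
$$R_\Phi\mu(x)=\int\chi_\Phi(x,y)\,K(x-y)\,d\mu(y),\qquad
d\sigma(x,y)=\frac{\chi_\Phi(x,y)}{|x-y|^{s-1}}\,d\mu(x)\,d\mu(y).$$
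The constant function $\Phi=\ve/2$ gives $R_\ve\mu$. No constant below depends on $\Phi$.

We call $B\in\BB$ \emph{admissible} if $\Phi(x)<r(B)$ for some $x\in B$. In this case $\chi_\Phi=1$ on $2B\times(\R^d\setminus8B)$, by \eqref{eqact}. So for every Lipschitz $\psi:\R^d\to\R^d$ supported in $2B$, the antisymmetry of $K$ gives
\begin{equation}\label{eqsplit}
\begin{split}
\int R_\Phi\mu\cdot\psi\,d\mu&=\frac12\iint_{8B\times8B}\frac{(x-y)\cdot(\psi(x)-\psi(y))}{|x-y|^2}\,d\sigma(x,y)\\
&\quad+\int_{\R^d\setminus8B}\int K(x-y)\cdot\psi(x)\,d\mu(x)\,d\mu(y).
\end{split}
\end{equation}

\section{Elementary properties of the coefficients $\OO(B)$}\label{secosc}

Following \cite{JNRT}, we measure the oscillation of $R_\Phi\mu$ with Lipschitz test functions. For $B\in\BB$, let $\Psi(B)$ be the set of the maps $\psi:\R^d\to\R^d$ supported in $2B$ such that $\Lip(\psi)\leq1/r(B)$ and $\int\psi\,d\mu=0$. We set
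$$\OO(B)=\frac1{\mu(B)}\sup_{\psi\in\Psi(B)}\Bigl|\int R_\Phi\mu\cdot\psi\,d\mu\Bigr|$$
and, for $A\geq1$,
$$\OO_A(B)=\frac1{\mu(B)}\sum_{\substack{B'\in\BB:\,x_{B'}\in AB\\ r(B')\leq r(B)}}\Bigl(\frac{r(B')}{r(B)}\Bigr)^{1/2}\OO(B')\,\mu(B').$$
Clearly $\OO(B)\leq\OO_A(B)$.

\begin{lemma}\label{lemosc}
For all $A\geq1$, $B\in\BB$ and $v\in\R^d$ we have
\begin{equation}\label{eqosc1}
\OO_A(B)\leq\frac{C(A)}{\mu(B)}\int_{(A+2)B}|R_\Phi\mu-v|\,d\mu.
\end{equation}
Also,
\begin{equation}\label{eqosc2}
\sum_{B\in\BB}\OO_A(B)^2\,\mu(B)\leq C(A)\,\|R_\Phi\mu\|_{L^2(\mu)}^2.
\end{equation}
\end{lemma}

\begin{proof}
The maps in $\Psi(B')$ are bounded by $2$ and have mean zero. Hence $\OO(B')\mu(B')\leq2\int_{2B'}|R_\Phi\mu-v|\,d\mu$, and \eqref{eqosc1} follows from the bounded overlap in each generation.

Choose any $\psi_B\in\Psi(B)$ for each $B$. If $r(B')\leq r(B)$, then
$$\Bigl|\int\psi_B\cdot\psi_{B'}\,d\mu\Bigr|=\Bigl|\int(\psi_B-\psi_B(x_{B'}))\cdot\psi_{B'}\,d\mu\Bigr|\lesssim\frac{r(B')}{r(B)}\,\mu(B'),$$
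and the integral vanishes unless $2B$ meets $2B'$. Summing over such pairs, for any finitely supported real sequence $(c_B)$ we get
$$\Bigl\|\sum_Bc_B\psi_B\Bigr\|_{L^2(\mu)}^2\lesssim\sum_{B,B'}(c_B^2+c_{B'}^2)\,\frac{r(B')}{r(B)}\,\mu(B')\lesssim\sum_Bc_B^2\,\mu(B).$$
By duality, $\sum_B\OO(B)^2\mu(B)\lesssim\|R_\Phi\mu\|_{L^2(\mu)}^2$. By Cauchy--Schwarz,
$$\OO_A(B)^2\mu(B)\leq C(A)\sum_{B'}\Bigl(\frac{r(B')}{r(B)}\Bigr)^{1/2}\OO(B')^2\mu(B'),$$
where $B'$ runs over the balls in the definition of $\OO_A(B)$. A given $B'$ appears for at most $C(A)$ balls $B$ of each generation, and so \eqref{eqosc2} follows.
\end{proof}

All our theorems are consequences of the next estimate.

\begin{mainlemma}\label{mainlemma}
Under the assumptions of Theorem \ref{teo2} or of Theorem \ref{teo3}, there are $\lambda,C>0$, with the dependence stated there, such that
$$P(B)\leq C\,\OO_{13}(B)$$
for every truncation function $\Phi$ and every $B\in\BB$ with $\sup_B\Phi\leq\lambda\,r(B)$.
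\end{mainlemma}

\section{Estimate of the short range interactions}\label{secstress}

For $B\in\BB$ we denote
$$S(B)=\sigma\bigl(\{(x,y):x\in B,\ |x-y|\leq r(B)\}\bigr).$$
The pairs with $|x-y|\approx r(B)$ contribute at most $C\,r(B)\,\mu(B)\,\theta(B)$ to $S(B)$. For a general doubling measure the shorter pairs may contribute much more. We will show that this can only happen if the Riesz transform oscillates.

\begin{lemma}\label{lemstress}
For every truncation function and every $B\in\BB$,
$$S(B)\lesssim r(B)\,\mu(B)\,\bigl(P(B)+\OO_2(B)\bigr).$$
\end{lemma}

\subsection{The directions of the short pairs}

\begin{lemma}\label{lemdir}
For $x\in E$, $0<r\leq\frac\delta5\diam E$, and any $m$-dimensional linear subspace $V$,
$$\int_{B(x,r)}\frac{\chi_\Phi(x,y)}{|x-y|^{s-1}}\,d\mu(y)\lesssim\int_{B(x,5r/\delta)}\chi_\Phi(x,y)\,\frac{\dist(x-y,V)^2}{|x-y|^{s+1}}\,d\mu(y).$$
\end{lemma}

\begin{proof}
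Let $\rho=2^k\Phi(x)<r$, with $k\geq0$. By \eqref{eqN} there is $y_0\in E\cap B(x,4\rho/\delta)$ with $\dist(x-y_0,V)\geq4\rho$. By \eqref{eqD}, $\mu(B(y_0,\rho/2))\gtrsim\mu(B(x,2\rho))$. Therefore
$$\int_{\rho<|x-y|\leq2\rho}\frac{d\mu(y)}{|x-y|^{s-1}}\lesssim\int_{3\rho<|x-y|\leq5\rho/\delta}\frac{\dist(x-y,V)^2}{|x-y|^{s+1}}\,d\mu(y).$$
The annuli on the right side have bounded overlap. It remains to sum over $k$ and to use \eqref{eqact}.
\end{proof}

\subsection{Proof of Lemma \ref{lemstress}}
Write $N(B)=P(B)+\OO_2(B)$. Since $\inf\Phi>0$, only finitely many balls of $\BB$ have $S(B)>0$. So the maximum
$$\kappa=\max_{B\in\BB}\frac{S(B)}{r(B)\,\mu(B)\,N(B)}$$
is attained. Suppose that the lemma fails. Then there are measures $\mu_i$, with the same constants $C_0$ and $\delta$, and truncation functions $\Phi_i$, such that $\kappa_i\to\infty$. The ratio above is invariant under translations, dilations, and multiplication of the measure by constants. So we may assume that the maximum is attained at $B_0=B(0,1)$ and that $\mu_i(B_0)=1$; now $\diam(\supp\mu_i)\geq1$. The ball $B_0$ is admissible because $S_i(B_0)>0$. We have
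$$N_i:=N_i(B_0)\geq1,\qquad M_i:=S_i(B_0)=\kappa_iN_i\to\infty,$$
and every ball $B'$ of the rescaled family satisfies
\begin{equation}\label{eqext}
\frac{S_i(B')}{M_i}\leq r(B')\,\mu_i(B')\,\frac{N_i(B')}{N_i}.
\end{equation}

By \eqref{eqD}, the $\mu_i$ are uniformly bounded on compact sets. Hence, for each fixed $\rho>0$,
\begin{equation}\label{eqlong}
\frac1{M_i}\,\sigma_i\bigl(\{(x,y)\in8B_0\times8B_0:|x-y|>\rho\}\bigr)\to0.
\end{equation}
Let $\Omega=\{|x|<3/2\}$. On $\Omega$ we consider the measures with values in the positive semidefinite matrices
$$T_i(F)=\frac1{M_i}\iint_{x\in F,\ |x-y|\leq1}\frac{(x-y)\otimes(x-y)}{|x-y|^2}\,d\sigma_i(x,y).$$
The balls $B'$ of radius $1/8$ which meet $\Omega$ satisfy $2B'\subset2B_0$, and so $N_i(B')\lesssim N_i$. By \eqref{eqext} and \eqref{eqlong}, $\tr T_i(\Omega)$ is bounded. We also consider
$$\omega_i=\frac1{N_i}\sum_{B':\,x_{B'}\in2B_0,\ r(B')\leq1}r(B')^{1/2}\,\OO(B')\,\mu_i(B')\,\delta_{x_{B'}},$$
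where $\delta_x$ is the unit mass at $x$ and $\OO$ refers to $\mu_i$ and $\Phi_i$. The total mass of $\omega_i$ is at most $1$.

After passing to a subsequence, $\mu_i\to\nu$ and $\omega_i\to\omega$ weakly in $\R^d$, and $T_i\to T$ weakly in $\Omega$. Let $\tau=\tr T$ and $T=\mathbf A\,\tau$. Since $\tr T_i(B_0)=1$ and $B_0$ is compact, $\tau(B_0)\geq1$.

\begin{claim}\label{cla1}
The matrix $\mathbf A(z)$ has rank at least $m+1$ for $\tau$-a.e.\ $z$. Moreover, there is $\Lambda\in\R^d$ such that
\begin{equation}\label{eqdiv}
\int\tr(\mathbf A\,\nabla\psi)\,d\tau=\Lambda\cdot\int\psi\,d\nu\qquad\mbox{for all $\psi\in C_c^\infty(\Omega;\R^d)$.}
\end{equation}
\end{claim}

\begin{proof}
Apply Lemma \ref{lemdir} with $r=\delta/5$, multiply by a non-negative function of $C_c(\Omega)$, integrate with respect to $\mu_i$, divide by $M_i$, and let $i\to\infty$. By \eqref{eqlong} we get $\tr(\Pi_{V^\bot}\mathbf A)\gtrsim1$ $\tau$-a.e., where $\Pi_{V^\bot}$ is the orthogonal projection onto $V^\bot$. Outside a single null set this holds for a countable dense family of subspaces $V$, and hence for all of them. So the range of $\mathbf A(z)$ is contained in no $m$-dimensional subspace.

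Fix $\eta\in C_c^\infty(\Omega)$ with $\eta\geq\chi_{B_0}$. Given $\psi$, let $v_i=\int\psi\,d\mu_i/\int\eta\,d\mu_i$ and $\psi_i=\psi-\eta\,v_i$. Then $v_i\to v=\int\psi\,d\nu/\int\eta\,d\nu$, and $\psi_i$ is a bounded multiple of a map of $\Psi(B_0)$. We use \eqref{eqsplit} for $\psi_i$. The left side is at most $C(\psi)\,\OO(B_0)$ in absolute value. Since $\psi_i$ has mean zero, the last term is at most $C(\psi)\,P(B_0)$. Both are $o(M_i)$, because $\kappa_i\to\infty$. Thus
$$\frac1{M_i}\iint_{8B_0\times8B_0}\frac{(x-y)\cdot(\psi_i(x)-\psi_i(y))}{|x-y|^2}\,d\sigma_i(x,y)\to0.$$
By \eqref{eqlong} we may restrict the integral to $|x-y|\leq\rho$. For small $\rho$ the integrand then vanishes unless $x\in\Omega$, and it equals $e\cdot\nabla\psi_i(x)e+O(\rho)$, where $e=(x-y)/|x-y|$. Letting $i\to\infty$ and then $\rho\to0$, we obtain
$$\int\tr\bigl(\mathbf A\,\nabla(\psi-\eta\,v)\bigr)\,d\tau=0.$$
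This is \eqref{eqdiv}, with $\Lambda=\int\mathbf A\nabla\eta\,d\tau/\int\eta\,d\nu$.
\end{proof}

By the differentiation theorem for Radon measures (see \cite[Chapter 2]{Ma}), $\tau$-a.e.\ $z\in B_0$ is a Lebesgue point of $\mathbf A$ with respect to $\tau$ and satisfies
\begin{equation}\label{eqtyp}
\nu(B(z,\rho))+\omega(B(z,\rho))+\rho^d\leq C_z\,\tau(B(z,\rho))\qquad\mbox{for all small $\rho$.}
\end{equation}
We fix one such point $z$ at which $\mathbf A(z)$ has rank at least $m+1$.

\begin{claim}\label{cla2}
We have $\tau(B(z,\rho))\leq C_z\,\rho^s$ for all small $\rho$.
\end{claim}

\begin{proof}
Let $\tau_0$ be any weak limit in the open unit ball, as $\rho\to0$ along a sequence, of the measures $\tau(z+\rho\,\cdot)/\tau(B(z,\rho))$. Its mass is at most $1$. We test \eqref{eqdiv} with $\psi(x)=\rho\,\vphi((x-z)/\rho)\,w$, where $\vphi$ is smooth with compact support in the open unit ball and $w\in\R^d$. By \eqref{eqtyp}, the right side is $O(\rho\,\tau(B(z,\rho)))$. Since $z$ is a Lebesgue point,
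$$\int(\mathbf A(z)w)\cdot\nabla\vphi\,d\tau_0=0.$$
So $\tau_0$ is invariant, inside the unit ball, under the translations in the range of $\mathbf A(z)$. It follows that $\tau_0(B(0,b))\leq C(d)\,b^{m+1}$ for $0<b<1/10$. Fix $b$ with $C(d)\,b^{m+1}<b^s$. Since $\tau_0$ was an arbitrary limit, $\tau(B(z,b\rho))\leq b^s\,\tau(B(z,\rho))$ for all small $\rho$. The claim follows by iteration.
\end{proof}

Now we use the extremality of $B_0$ at small scales. Let $\rho=2^{-k}\leq1/16$. There are boundedly many balls $B'$ of radius $\rho$ which meet $B(z,\rho)$. Each of them satisfies $2B'\subset B(z,4\rho)\subset2B_0$, and therefore
$$\rho\,\mu_i(B')\,\frac{\OO_2(B')}{N_i}\leq\rho^{1/2}\,\omega_i(B(z,4\rho)).$$
Since $N_i\geq P(B_0)\geq1$, we also have
$$\frac{P(B')}{N_i}\lesssim\rho+\sum_{l=0}^k2^{-l}\,\frac{\mu_i(B(z,3\cdot2^l\rho))}{(2^l\rho)^s}.$$
By \eqref{eqtyp} and Claim \ref{cla2}, $\nu(B(z,r))\leq C_z\,r^s$ for $0<r\leq3$. So the upper limit of the last expression as $i\to\infty$ is at most $C_z$, independently of $k$. We insert these estimates in \eqref{eqext}, sum over $B'$, and let $i\to\infty$. Using \eqref{eqlong} and \eqref{eqtyp}, for all large $k$ we get
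$$\tau(B(z,\rho/2))\leq C_z\,\rho\,\nu(B(z,4\rho))+C\rho^{1/2}\,\omega(B(z,4\rho))\leq C_z\,\rho^{1/2}\,\tau(B(z,4\rho)).$$
Hence $\tau(B(z,\rho))$ tends to $0$ faster than any power of $\rho$. This contradicts \eqref{eqtyp}, and Lemma \ref{lemstress} is proved. \qed

\section{Estimate of the long range interactions}\label{secfar}

\subsection{The far mass expands a non-flat ball}

\begin{lemma}\label{lemfar}
For every admissible $B\in\BB$,
$$P(B)+\frac{\sigma(8B\times8B)}{r(B)\,\mu(B)}\lesssim\theta(B)+\OO_{11}(B).$$
\end{lemma}

\begin{proof}
Write $r=r(B)$, and let $J\geq1$ be an integer to be chosen below. The pairs of $8B\times8B$ with $|x-y|>2^{-J}r$ have $\sigma$-measure at most $C(J)\,r\,\mu(B)\,\theta(B)$. The others have measure at most $\sum S(B')$, where the sum runs over the balls $B'\in\BB$ of radius $2^{-J}r$ which meet $8B$. These balls satisfy $\OO_2(B')\leq C(J)\,\OO_{11}(B)$ and $\sum\mu(B')\lesssim\mu(B)$. By Lemma \ref{lemstress} and \eqref{eqPP},
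\begin{equation}\label{eqnear}
\frac{\sigma(8B\times8B)}{r\,\mu(B)}\leq C(J)\bigl(\theta(B)+\OO_{11}(B)\bigr)+C\,4^{-J}P(B).
\end{equation}

Next we construct a test function. Let $\chi_B\leq\vphi\leq\chi_{2B}$ with $\Lip(\vphi)\leq1/r$, and let $Z=\int\vphi\,d\mu\approx\mu(B)$. Let $b$ be the barycenter of the probability measure $\vphi\mu/Z$. Let $\lambda_1\geq\dots\geq\lambda_d$ be the eigenvalues of its covariance matrix, with orthonormal eigenvectors $e_1,\dots,e_d$. By \eqref{eqN} and \eqref{eqD},
$$\frac1Z\int\dist(x,L)^2\,\vphi(x)\,d\mu(x)\gtrsim r^2$$
for every affine $m$-plane $L$. The choice $L=b+\operatorname{span}(e_1,\dots,e_m)$ shows that $\lambda_{m+1}\gtrsim r^2$. We set
$$\psi(x)=r\,\vphi(x)\sum_{l=1}^{m+1}\frac{(x-b)\cdot e_l}{\lambda_l}\,e_l.$$
Then $\psi$ is supported in $2B$, $\Lip(\psi)\lesssim1/r$, and
$$\int\psi\,d\mu=0,\qquad\int\psi(x)\otimes(x-x_B)\,d\mu(x)=r\,Z\,\Pi,$$
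where $\Pi$ is the orthogonal projection onto the span of $e_1,\dots,e_{m+1}$. For $u\neq0$ we have
$$\tr(\Pi\,\nabla K(u))=\frac{m+1-(s+1)\,|\Pi u|^2/|u|^2}{|u|^{s+1}}\geq\frac{m-s}{|u|^{s+1}},$$
and $m-s>0$. By Taylor's formula, for $y\notin8B$,
$$\int K(x-y)\cdot\psi(x)\,d\mu(x)\geq\frac{(m-s)\,r\,Z}{|x_B-y|^{s+1}}-\frac{C\,r^2Z}{|x_B-y|^{s+2}}.$$
Observe that
$$P(B)\lesssim\theta(B)+\int_{\R^d\setminus8B}\frac{r\,d\mu(y)}{|x_B-y|^{s+1}}$$
and
$$\int_{\R^d\setminus8B}\frac{r^2\,d\mu(y)}{|x_B-y|^{s+2}}\lesssim\sum_{k\geq0}4^{-k}\theta(2^kB)\leq C(J)\,\theta(B)+2^{-J}P(B).$$
So \eqref{eqsplit} yields
$$P(B)\leq C(J)\,\theta(B)+C\,2^{-J}P(B)+C\,\OO(B)+C\,\frac{\sigma(8B\times8B)}{r\,\mu(B)}.$$
We insert \eqref{eqnear} and fix $J$ so large that the multiples of $P(B)$ on the right side can be absorbed. This proves the estimate for $P(B)$. The other one then follows from \eqref{eqnear}.
\end{proof}

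\subsection{Proof of the Main Lemma under the assumptions of Theorem \ref{teo2}}
Let $n$ be a large integer, and let $B\in\BB$ have radius $r$ and satisfy $\sup_B\Phi\leq2^{-n-1}r$. By \eqref{eqF} there is $y\in E\cap B$ with
$$\mu(B(y,2^{-n}r))\leq C_1\,2^{-nt}\mu(B).$$
For $0\leq k\leq n$, let $D_k=B(y,2^{-k}r)$, and let $B_k\in\BB$ be a ball of the same radius which contains $y$. Then $B_k$ is admissible, $\theta(B_k)\approx\theta(D_k)$, $P(B_k)\approx P(D_k)$, and $\OO_{11}(B_k)\leq C(n)\,\OO_{13}(B)$. By Lemma \ref{lemfar},
\begin{equation}\label{eqchain}
P(D_k)\leq C_2\,\theta(D_k)+C(n)\,\OO_{13}(B),
\end{equation}
where $C_2\geq2$ depends only on $s,d,C_0,\delta$. We define $a>0$ by $2^{-a}=1-1/C_2$.

Since $P(D_k)=\theta(D_k)+\frac12P(D_{k-1})$, from \eqref{eqchain} we get
$$P(D_k)\geq2^{a-1}P(D_{k-1})-C(n)\,\OO_{13}(B)\qquad\mbox{for $1\leq k\leq n$.}$$
We iterate this inequality and then use \eqref{eqchain} with $k=n$:
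\begin{align*}
2^{n(a-1)}P(D_0)&\leq C_2\,\theta(D_n)+C(n)\,\OO_{13}(B)\\
&\leq C\,C_1\,2^{n(s-t)}P(D_0)+C(n)\,\OO_{13}(B).
\end{align*}
If $t>s+1-a$, we can fix $n$ so that $C\,C_1\,2^{n(s-t)}\leq\frac12\,2^{n(a-1)}$. Then $P(B)\approx P(D_0)\leq C(n)\,\OO_{13}(B)$, which is the desired estimate with $\lambda=2^{-n-1}$. \qed

\section{Self-similar measures and unique continuation}\label{secss}

In this section we prove the Main Lemma under the assumptions of Theorem \ref{teo3}. We work in the affine hull of $E$, which we rename $\R^d$; still $d>s+1$. This is harmless, since the test functions of $\Psi(B)$ extend to the original space by Kirszbraun's theorem. We place the origin at the fixed point of $S_1$.

For a finite word $w$, let $S_w$ be the corresponding composition, $E_w=S_w(E)$, and $p_w=\mu(E_w)$. The following facts are standard consequences of the separation. The measure $\mu$ is doubling, and $E$ is totally disconnected and has zero Lebesgue measure. Each $B\in\BB$ contains a set $E_w$ with $\diam E_w\approx r(B)$ and $p_w\approx\mu(B)$, with constants depending on $\mu$. Since $E$ spans $\R^d$, it follows that \eqref{eqN} holds for all proper affine subspaces $L$.

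Let $2\eta$ be the least distance between two of the sets $S_j(E)$, and let $U$ be the open $\eta$-neighborhood of $E$. Then $S_w(U)\subset U$ and $S_w(U)\cap E=E_w$. Let $\MM$ be the class of the positive measures $\xi$ with $\xi(U)=0$ and $\int(1+|y|)^{-s-1}d\xi(y)<\infty$ whose support is covered by countably many similar copies of $E$. For $\xi\in\MM$ and $x\notin\supp\xi$ we set
$$u_\xi(x)=\int\bigl(K(x-y)-K(-y)\bigr)\,d\xi(y).$$
Assume for the moment that
\begin{equation}\label{eqener}
\iint_{x\neq y}|x-y|^{1-s}\,d\mu(x)\,d\mu(y)<\infty.
\end{equation}
We say that $\xi\in\MM$ \emph{balances} $\mu$ if there is a matrix $H$ such that
\begin{equation}\label{eqbal}
\frac12\iint K(x-y)\cdot(\psi(x)-\psi(y))\,d\mu(x)\,d\mu(y)+\int(u_\xi(x)+Hx)\cdot\psi(x)\,d\mu(x)=0
\end{equation}
for all Lipschitz $\psi:E\to\R^d$ with $\int\psi\,d\mu=0$.

\begin{lemma}\label{lemuniq}
At most one measure of $\MM$ balances $\mu$.
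\end{lemma}

\begin{proof}
Suppose that $\xi$ and $\xi'$ do, with matrices $H$ and $H'$. Let $G$ be the complement of $\supp\xi\cup\supp\xi'$. This union is a closed set of zero Lebesgue measure and of topological dimension zero, and so $G$ is connected (see \cite{HW}). The map $g(x)=u_\xi(x)-u_{\xi'}(x)+(H-H')x$ is real analytic in $G\supset U$. By \eqref{eqbal}, it is constant on $E$.

If a smooth function on $U$ is constant on $E$, then its gradient vanishes on $E$. Otherwise $E$ would lie in a smooth hypersurface near one of its points, which is impossible because \eqref{eqN} holds for hyperplanes. By induction, all the derivatives of $g$ vanish on $E$. Hence $g$ is constant in $G$. Taking the divergence,
$$(d-s-1)\int\frac{d(\xi-\xi')(y)}{|x-y|^{s+1}}=\tr(H'-H)\qquad\mbox{for Lebesgue a.e.\ $x\in\R^d$.}$$
The mean of $|x-y|^{-s-1}$ over $x\in B(0,r)$ is at most $C(r+|y|)^{-s-1}$. Letting $r\to\infty$, we see that the constant on the right side is $0$. A signed measure whose Riesz potential converges absolutely and vanishes almost everywhere is zero (see \cite[Chapter I]{La}). Thus $\xi=\xi'$.
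\end{proof}

\begin{lemma}\label{lemnone}
No measure of $\MM$ balances $\mu$.
\end{lemma}

\begin{proof}
Suppose that $\xi$ does. For each $j$, the measure
$$\xi^j=p_j^{-1}(S_j^{-1})_\#(\mu+\xi)-\mu$$
belongs to $\MM$. If we apply \eqref{eqbal} to the test functions which vanish on $E\setminus S_j(E)$ and change variables by $S_j$, we find that $\xi^j$ also balances $\mu$. By Lemma \ref{lemuniq}, $\xi^j=\xi$. So the closed set $F=\supp(\mu+\xi)$ satisfies $S_j(F)=F$ for all $j$.

The similarities which map $F$ onto itself form a closed group $\Gamma$. Write $S_1=r_1O$, with $O$ orthogonal, and $S_2(x)=Ax+v$. We have $v\neq0$, since $0\in S_1(E)$ and $v\in S_2(E)$. Choose $n_k\to\infty$ with $O^{n_k}\to I$. Then $S_1^{n_k}S_2S_1^{-n_k}\to A$, so that $A\in\Gamma$. Hence $\Gamma$ contains the translation by $v$, and by conjugation it contains the translations by the non-zero vectors $S_1^nv\to0$. A non-empty closed set which is invariant under arbitrarily small translations contains a line. This is impossible, since $F$ has topological dimension zero.
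\end{proof}

\begin{proof}[\bf Proof of the Main Lemma under the assumptions of Theorem \ref{teo3}]
If it fails, there are truncation functions $\Phi_i$ and balls $B_i\in\BB$ with
$$\sup_{B_i}\Phi_i\leq\frac{r(B_i)}i,\qquad\OO_{13}(B_i)\leq\frac{P(B_i)}i.$$
By Lemma \ref{lemfar}, for large $i$ we have
\begin{equation}\label{eqss}
P(B_i)+\frac{\sigma_i(8B_i\times8B_i)}{r(B_i)\,\mu(B_i)}\lesssim\theta(B_i),\qquad\OO(B_i)\lesssim\frac{\theta(B_i)}i.
\end{equation}
Choose $E_{w_i}\subset B_i$ with diameter comparable to $r(B_i)$, and write
$$p_{w_i}^{-1}(S_{w_i}^{-1})_\#\mu=\mu+\xi_i,\qquad\xi_i(U)=0.$$
The rescaled truncation functions tend to $0$ uniformly on $E$. By \eqref{eqss} and Fatou's lemma, \eqref{eqener} holds. Also by \eqref{eqss}, the integrals $\int(1+|y|)^{-s-1}d\xi_i(y)$ are bounded.

We may assume that $\xi_i\to\xi$ weakly. For each $r$, the set $\supp\xi_i\cap B(0,r)$ is covered by at most $C(r)$ similar copies of $E$ with diameter comparable to $1$. By compactness, each bounded part of $\supp\xi$ is covered by finitely many such copies, and so $\xi\in\MM$. For $x\in E$ and $y\notin U$,
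$$K(x-y)-K(-y)=\nabla K(-y)\,x+O\bigl((1+|y|)^{-s-2}\bigr),$$
and the matrices $\int\nabla K(-y)\,d\xi_i(y)$ are bounded. So, along a subsequence, $u_{\xi_i}(x)\to u_\xi(x)+Hx$ boundedly on $E$, for some matrix $H$.

Let $\psi$ be as in \eqref{eqbal}, and extend it to a Lipschitz map supported in $U$. Since $S_{w_i}(U)\subset2B_i$, it becomes a bounded multiple of a map of $\Psi(B_i)$ when transported by $S_{w_i}$. By the second estimate in \eqref{eqss}, the integral against $\psi\,d\mu$ of the truncated Riesz transform of $\mu+\xi_i$ tends to $0$. For large $i$ the truncation does not affect the contribution of $\xi_i$, by \eqref{eqact}. We symmetrize the contribution of $\mu$ and apply dominated convergence, using \eqref{eqener}. In the limit we obtain \eqref{eqbal}, which contradicts Lemma \ref{lemnone}.
\end{proof}

\section{Proof of the theorems}\label{secfin}

\subsection{Theorem \ref{teo2} implies Theorem \ref{teo1}}
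Let $t>s+1\geq m$ be an exponent as in the definition of the lower dimension. If $E\cap B(x,r)$ lies in the $\delta r$-neighborhood of an $m$-plane, then it contains at most $C(d)\,\delta^{-m}$ points at mutual distances $\geq\delta r$. This is less than $c\,\delta^{-t}$ for small $\delta$, and so \eqref{eqN} holds. Next take $c\,(r/\rho)^t$ points of $E\cap B(x,r)$ at mutual distances $\geq\rho$. The balls of radius $\rho$ centered at them have bounded overlap and lie in $B(x,2r)$. The lightest of them gives \eqref{eqF}.

It remains to derive (a)--(d) from the Main Lemma. From now on the constants may also depend on those of the Main Lemma, and we assume that $\lambda\leq1/10$.

\subsection{Proof of (a) and (b)}
Given $B$, choose $B'\in\BB$ containing $x_B$ with $r(B)/32<r(B')\leq r(B)/16$. Then $15B'\subset B$ and $\mu(B')\approx\mu(B)$. The Main Lemma for $\Phi=\ve/2$, together with \eqref{eqosc1}, gives (a).

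For the same $\Phi$, the Main Lemma and \eqref{eqosc2} give
$$\sum_{B\in\BB:\,r(B)\geq\ve/\lambda}\theta(B)^2\mu(B)\lesssim\|R_\ve\mu\|_{L^2(\mu)}^2.$$
By \eqref{eqD}, the sum over all $B\in\BB$ is comparable to $\int W_\mu\,d\mu$. Letting $\ve\to0$ we get the first inequality in (b).

The last inequality in (b) is known for all measures (see \cite{MPV} and \cite{ENV1}). We recall the reason. Write $\|R_\ve\mu\|_{L^2(\mu)}^2$ as the integral of $K(x-y)\cdot K(x-z)$ over the triples with $|x-y|>\ve$ and $|x-z|>\ve$. On the part where also $|y-z|>\ve$, symmetrize in $x,y,z$. If $b$ is the shortest side of the triangle and $\ell$ is the longest, then on both parts the resulting integrand is at most $C\,(b/\ell)^{\min(s,1)}\,b^{-s}\ell^{-s}$ in absolute value. Taking as base point an endpoint $y$ of the shortest side, we obtain the bound
$$C\int\sum_{j\leq k}2^{(j-k)\min(s,1)}\,\theta(B(y,2^j))\,\theta(B(y,2^k))\,d\mu(y)\lesssim\int W_\mu\,d\mu.$$

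\subsection{Proof of (c)}
Let $M=\liminf_{\ve\to0}\|R_\ve\mu\|_{L^\infty(\mu)}<\infty$. By (a), $\theta(B)\lesssim M$ for all the balls of $\R^d$. Let $B=B(x,r)$ with $x\in E$, and let $\chi_B\leq\vphi\leq\chi_{2B}$ with $\Lip(\vphi)\leq1/r$. For $\ve<r$, by antisymmetry,
$$\Bigl|\int\vphi\,R_\ve(\chi_{4B}\mu)\,d\mu\Bigr|\leq\frac1{2r}\iint_{4B\times4B}\frac{d\mu(y)\,d\mu(z)}{|y-z|^{s-1}}\lesssim M\mu(B).$$
On $2B$ we have $R_\ve(\chi_{\R^d\setminus4B}\mu)=R_{4r}\mu(x)+O(M)$. Integrating against $\vphi\,d\mu$, we get $|R_{4r}\mu(x)|\leq\|R_\ve\mu\|_{L^\infty(\mu)}+CM$. Hence $R_*\mu\lesssim M$ on $E$. If $x\notin E$, it is enough to consider the truncations $r\geq\dist(x,E)/2$. For these we apply \eqref{eqstand}, with $x'$ a point of $E$ closest to $x$.

\subsection{Proof of (d)}
Suppose that $W_\mu\leq M$ on a compact set $F$. Then the Riesz transform is a bounded operator in $L^2(\mu|_F)$, by \cite{ENV1}. So its maximal operator maps finite measures to $L^{1,\infty}(\mu|_F)$, by \cite{NTrV}. Thus $R_*\mu<\infty$ a.e.\ on $F$. This implication holds for all finite measures.

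Conversely, let $F\subset E$ be a compact set on which $R_*\mu\leq M$. First we show that
\begin{equation}\label{eqmax}
\sup_{r>0}\theta(B(x,r))<\infty\qquad\mbox{for $\mu$-a.e.\ $x\in F$.}
\end{equation}
Let $x\in F$ be a $\mu$-density point of $F$, let $x\in B\in\BB$, and take the constant function $\Phi=\lambda\,r(B)$. Then $|R_\Phi\mu|\leq M$ on $F$, and $|R_\Phi\mu|\leq M+CP(B)$ on $15B$, by \eqref{eqstand}. The Main Lemma and \eqref{eqosc1} give
$$P(B)\lesssim M+P(B)\,\frac{\mu(15B\setminus F)}{\mu(B)}.$$
If $r(B)$ is small enough, the last term can be absorbed. This proves \eqref{eqmax}.

After discarding a part of $F$ with arbitrarily small measure and increasing $M$, we may assume that $\theta(B(x,r))\leq M$ for all $x\in F$ and $r>0$. For $\ve>0$, let
$$\Phi(z)=\frac\lambda3\bigl(\dist(z,F)+\ve\bigr).$$
By \eqref{eqact},
$$|R_\Phi\mu(z)-R_{\Phi(z)}\mu(z)|\lesssim\theta(B(z,3\Phi(z))),$$
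where $R_{\Phi(z)}$ is the usual truncation at the radius $\Phi(z)$. Comparing with a point of $F$ closest to $z$ and using \eqref{eqstand}, we deduce that $|R_\Phi\mu|\lesssim M$ everywhere. Each $B\in\BB$ which meets $F$ and has $r(B)\geq\ve$ satisfies $\sup_B\Phi\leq\lambda\,r(B)$. By the Main Lemma and \eqref{eqosc2},
$$\sum_{B\in\BB:\,B\cap F\neq\varnothing,\ r(B)\geq\ve}\theta(B)^2\mu(B)\lesssim M^2\mu(E).$$
Letting $\ve\to0$, we get $\int_FW_\mu\,d\mu<\infty$. This completes the proof of Theorems \ref{teo1}, \ref{teo2} and \ref{teo3}. \qed

\begin{remark}
Lemmas \ref{lemstress} and \ref{lemfar} hold for all the measures satisfying \eqref{eqD} and \eqref{eqN}. The additional hypotheses of Theorems \ref{teo2} and \ref{teo3} are only needed to remove the term $\theta(B)$ from the right side of Lemma \ref{lemfar}. We do not know if it can always be removed.
\end{remark}

\end{document}
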